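\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ov}{\overline}
\newcommand{\cH}{\check H}
\newcommand{\sH}{{}^s\!H}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cech}{\v{C}ech}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Relative fundamental classes by integration over nearby fibers}
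\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ionel and Parker proved that every Fredholm thin compactification carries a unique relative fundamental class in integral \Cech\ homology. We give a short proof in which the class is defined by a formula: to evaluate a cohomology class on a fiber, extend it to the nearby fibers and integrate over a regular one. Allowing all coefficient groups makes the result an integral homology class. The construction uses no Steenrod homology, no extension lemma, and no transversality in path spaces. We also give a short proof that the class agrees with Pardon's virtual fundamental class.
\end{abstract}

\maketitle

A moduli problem that depends on parameters typically gives a Fredholm map $\pi:\M\to\cP$ of Banach manifolds, and a compactness theorem enlarges it to a proper map
\[
\ov\pi:\oM\longrightarrow\cP .
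\]
If the added set has codimension two, the generic fiber has a fundamental class. One wants a class on every fiber, however degenerate, that is preserved under deformation. Ionel and Parker call such a system of classes a \emph{relative fundamental class} (RFC). They constructed it in \cite{IP1} when the added set is stratified. The main result of \cite{IP2}, Theorem~2.3 there, asks only that the added set be covered by Fredholm families of lower index.

\begin{main}
Every Fredholm thin compactification has exactly one relative fundamental class in \Cech\ homology with integer coefficients.
\end{main}

Their proof has three stages:
\begin{enumerate}
\item Fundamental classes of thinly compactified manifolds and cobordisms are constructed in Steenrod homology, which is exact.
\item Transversality in the space of paths in $\cP$ gives such cobordisms over a dense set of paths.
\item The classes are transferred to \Cech\ homology, which is continuous, and carried to the remaining fibers by a limiting process, the Extension Lemma~3.4 of \cite{IP1}.
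\end{enumerate}
Two theories appear because integral homology cannot be both exact and continuous. As noted in \cite[\S1]{IP2}, one theory suffices over $\Q$, but then integrality is lost. The rational version is the one used in \cite{GI}.

\Cech\ \emph{co}homology is exact and continuous for every coefficient group. The point of this paper is that it also remembers integral homology, provided all coefficient groups are kept: an integral \Cech\ class is the same thing as a rule for integrating cohomology classes that is natural in the coefficients. Stage (1) then reduces to Stokes' theorem on a manifold, and stage (3) is replaced by a formula, \eqref{formula} below. The formula is local in $\cP$, so in stage (2) straight segments in a chart are enough. They come from the Sard--Smale theorem for one explicit map.

\medskip
\noindent{\sc Part 1.} Sections 1 and 2 prove the theorem (Theorem~\ref{T.main}). No result of \cite{IP1,IP2} is assumed.

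\smallskip
\noindent{\sc Part 2.} Section 3, which is not needed for Part 1, reproves the comparison \cite[Theorem~8.3]{IP2} with Pardon's virtual fundamental class (VFC). A cobordism takes the place of the chain-level computation in \cite[\S7]{IP2}. We do not revisit the results of \cite{IP2} on pseudo-cycles and cutdown spaces.

\smallskip
Appendix A checks that our normalization is the one Ionel and Parker define through Steenrod homology. Appendix B contains the one dimension estimate that we need.

\medskip
The definitions, the dimension estimate, and the idea of obtaining the class from nearby regular fibers are due to Ionel and Parker \cite{IP0,IP1,IP2}. McDuff and Wehrheim use a related limit in rational \Cech\ homology \cite{MW}. Treating a virtual class as a functional on rational \Cech\ cohomology is Pardon's point of view \cite{Pa}. Functionals on integral cohomology appear in \cite[\S1]{IP1}, but these do not detect torsion classes. Lemma~\ref{L.yoneda}, which does, is an instance of Yoneda's lemma, and we claim no novelty for it as a piece of algebra.

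All spaces below are Hausdorff and all maps continuous. The letter $G$ stands for an arbitrary abelian group. Restrictions of cohomology classes are left out of the notation when the meaning is clear.

\section{Cohomology and thin compactifications}

Write $H^*(X;G)$ for Alexander--Spanier cohomology and $H^*_c(X;G)$ for its compactly supported version. For compact $X$ this is \Cech\ cohomology, the direct limit of the cohomology of the nerves of finite open covers \cite[6.8.8]{Sp}. The \Cech\ homology $\cH_d(X)$ is the inverse limit of the integral homology of the same nerves. Hence there is a pairing
\[
\langle\ ,\ \rangle:\cH_d(X)\otimes H^d(X;G)\to G,\qquad \langle f_*z,a\rangle=\langle z,f^*a\rangle .
\]
We use three textbook facts, each natural in $G$.

\smallskip
$\bullet$ \emph{Continuity.} Let $f:X\to Y$ be a closed map with $X$ paracompact, and let $y\in Y$. Every cohomology class on $f^{-1}(y)$ extends to $f^{-1}(U)$ for some neighborhood $U$ of $y$, and any two extensions agree over a smaller neighborhood. This is tautness \cite[6.6.2]{Sp}, since the sets $f^{-1}(U)$ are cofinal among the neighborhoods of $f^{-1}(y)$. It applies to proper maps of metrizable spaces and to maps of compact spaces.

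\smallskip
$\bullet$ \emph{Exactness.} For $S$ closed in a compact space $X$, there is an exact sequence
\begin{equation}\label{LES}
H^{d-1}(S;G)\longrightarrow H^d_c(X\setminus S;G)\xrightarrow{\ j\ }H^d(X;G)\longrightarrow H^d(S;G),
\end{equation}
compatible with restriction to closed subsets of $X$ \cite[Ch.~1]{Ma}.

\smallskip
$\bullet$ \emph{Stokes' theorem.} For an oriented $d$-manifold $M$, Poincar\'e duality followed by the augmentation defines $\int_M:H^d_c(M;G)\cong H_0(M;G)\to G$. For an oriented $(d+1)$-manifold $W$ with boundary, duality identifies the restriction $H^d_c(W;G)\to H^d_c(\partial W;G)$, up to sign, with the boundary map $H_1(W,\partial W;G)\to H_0(\partial W;G)$ of singular homology \cite[Ch.~11]{Ma}, \cite[\S3.3]{Ha}. Therefore
\begin{equation}\label{stokes}
\int_{\partial W}c=0\qquad\text{for all }c\in H^d_c(W;G).
\end{equation}

\subsection{Integrals.}
The following notion lets us build homology classes while working only with cohomology.

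\begin{defn}
An \emph{integral} of degree $d$ on a compact space $X$ is a collection of homomorphisms $I:H^d(X;G)\to G$, one for each $G$, such that $I(h_*a)=h(I(a))$ for every homomorphism $h:G\to G'$.
\end{defn}

\begin{lemma}\label{L.yoneda}
Every integral of degree $d$ on $X$ equals $\langle z,\cdot\,\rangle$ for exactly one $z\in\cH_d(X)$.
\end{lemma}

\begin{proof}
Let $C_*$ be the chain complex of the nerve of a finite open cover $\cU$, and put $Q=C_d/\partial C_{d+1}$. A $G$-valued $d$-cocycle on the nerve is a homomorphism $c:Q\to G$. Its class $[c]\in H^d(X;G)$ is $c_*[\id_Q]$. So $z_\cU=I[\id_Q]\in Q$ satisfies
\begin{equation}\label{rep}
I[c]=c(z_\cU)\qquad\text{for all $G$ and all }c:Q\to G,
\end{equation}
and taking $c=\id_Q$ shows that no other element does. The cocycle $\partial:Q\to C_{d-1}$ is the coboundary of the identity of $C_{d-1}$. Thus $\partial z_\cU=I[\partial]=0$, that is, $z_\cU\in H_d(C_*)\subseteq Q$.

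If $\cV$ refines $\cU$, the image of $z_\cV$ in $Q$ also satisfies \eqref{rep}, so it equals $z_\cU$. The $z_\cU$ therefore form an element $z\in\cH_d(X)$. Every cohomology class is $[c]$ for some cover, so \eqref{rep} says exactly that $I=\langle z,\cdot\,\rangle$.
\end{proof}

In particular, two classes in $\cH_d(X)$ are equal if they have the same pairings for all $G$.

\subsection{Thin compactifications.}
Let $\ov M$ be a compact space containing an oriented $d$-manifold $M$ as an open subset, and suppose that $S=\ov M\setminus M$ satisfies
\begin{equation}\label{thin}
H^k(S;G)=0\qquad\text{for all $G$ and all }k\ge d-1 .
\end{equation}
Then the map $j$ in \eqref{LES} is an isomorphism, and $\int_M\circ\, j^{-1}$ is an integral. By Lemma~\ref{L.yoneda} there is a unique \emph{fundamental class} $[\ov M]\in\cH_d(\ov M)$ with
\begin{equation}\label{fc}
\langle[\ov M],jc\rangle=\int_Mc\qquad\text{for all $G$ and all }c\in H^d_c(M;G).
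\end{equation}
Lemma~\ref{L.steenrod} confirms that $\ov M$ is a thin compactification in the sense of \cite{IP1,IP2}, and that $[\ov M]$ is the class defined there.

\section{Fredholm families and relative fundamental classes}

We first recall the definitions of \cite{IP2}. Banach manifolds are separable and metrizable. A \emph{Fredholm family} of index $e$ is a $C^l$ Fredholm map of index $e$ between $C^l$ Banach manifolds, with $l>\max(e+1,0)$. A \emph{relative orientation} is an orientation of its determinant line bundle. We use the Sard--Smale theorem \cite{Sm} in this form: the regular values of a $C^l$ Fredholm map of index $e$ form a residual set if $l>\max(e,0)$.

\begin{defn}\label{D.ftc}
Let $\pi:\M\to\cP$ be a relatively oriented Fredholm family of index $d$. A \emph{Fredholm thin compactification} of $\pi$ is a metrizable space $\oM$ containing $\M$ as an open subset, a proper map $\ov\pi:\oM\to\cP$ extending $\pi$, and countably many maps $g_\alpha:\cY_\alpha\to\oM$ such that
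\begin{enumerate}
\item each $\pi_\alpha=\ov\pi\circ g_\alpha:\cY_\alpha\to\cP$ is a Fredholm family of index at most $d-2$;
\item each $g_\alpha$ is locally injective or locally Lipschitz;
\item the images of the $g_\alpha$ cover $\cS=\oM\setminus\M$.
\end{enumerate}
\end{defn}

The Lipschitz condition refers to the charts of $\cY_\alpha$ and a metric on $\oM$. For $A\subseteq\cP$, let $\oM_A$, $\M_A$ and $\cS_A$ be the parts of $\oM$, $\M$ and $\cS$ that lie over $A$.

Let $\cP^*$ be the set of common regular values of $\pi$ and all the $\pi_\alpha$. It is residual, hence dense. For $p\in\cP^*$, the fiber $\M_p$ is an oriented $d$-manifold, and the compact set $\cS_p$ is covered by the images of the manifolds $\pi_\alpha^{-1}(p)$, which have dimension at most $d-2$. Lemma~\ref{L.dim} gives \eqref{thin}, so $[\oM_p]$ is defined.

For a map $\phi:K\to\cP$ from a compact space, let $\oM_\phi\subseteq K\times\oM$ be the fiber product of $\phi$ and $\ov\pi$. It is compact, and we write $\widehat\phi:\oM_\phi\to\oM$ for the projection.

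\begin{defn}
A \emph{relative fundamental class} assigns a class $\mu(\phi)\in\cH_d(\oM_\phi)$ to each map $\phi:K\to\cP$ from a nonempty, compact, path-connected space, subject to two axioms:
\begin{enumerate}
\item[{\bf A1.}] For each map $\psi:K'\to K$ of such spaces, the induced map $\oM_{\phi\circ\psi}\to\oM_\phi$ takes $\mu(\phi\circ\psi)$ to $\mu(\phi)$.
\item[{\bf A2.}] $\mu(p)=[\oM_p]$ for each $p\in\cP^*$, where $p$ also denotes the inclusion $\{p\}\to\cP$.
\end{enumerate}
\end{defn}

By a \emph{ball} we mean an open subset of $\cP$ identified by a chart with a convex open subset of a Banach space. The geometry in the proof is contained in the next lemma.

\begin{lemma}\label{L.const}
Let $B$ be a ball and let $b\in H^d(\oM_B;G)$. Then $\langle[\oM_p],b\rangle$ has the same value for all $p\in B\cap\cP^*$.
\end{lemma}

\begin{proof}
Fix $p\in B\cap\cP^*$. Any two residual subsets of $B$ meet, so it suffices to show that $\langle[\oM_q],b\rangle=\langle[\oM_p],b\rangle$ for a residual set of $q\in B\cap\cP^*$.

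Let $E\supseteq B$ be the Banach space of the chart. Let $f$ be one of the maps $\pi,\pi_\alpha$, let $e$ be its index, and define
\[
F:f^{-1}(B)\times(0,1)\to E,\qquad F(y,t)=p+\frac{f(y)-p}{t}.
\]
The equation $F(y,t)=q$ says that $f(y)=p+t(q-p)$, and at such a point
\begin{equation}\label{dF}
t\,dF(v,s)=df(v)-s(q-p).
\end{equation}
Thus $F$ is a $C^l$ Fredholm map of index $e+1$. By the Sard--Smale theorem, a residual set of $q\in B\cap\cP^*$ are regular values of all these countably many maps $F$. Take such a $q$. We may assume $q\ne p$; let $L$ be the segment from $p$ to $q$.

By \eqref{dF}, each $f$ is transverse to the interior of $L$, and the endpoints of $L$ are regular values of $f$. So $f^{-1}(L)$ is an $(e+1)$-manifold with boundary $f^{-1}(p)\sqcup f^{-1}(q)$. For $f=\pi$, the relative orientation makes $\M_L$ an oriented cobordism from $\M_p$ to $\M_q$. For $f=\pi_\alpha$ we have $e+1\le d-1$, so $H^d(\cS_L;G)=0$ by Lemma~\ref{L.dim}. By \eqref{LES}, the restriction of $b$ to $\oM_L$ is $jc$ for some $c\in H^d_c(\M_L;G)$. Now \eqref{fc} and \eqref{stokes} give
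\[
\langle[\oM_q],b\rangle-\langle[\oM_p],b\rangle=\int_{\M_q}c-\int_{\M_p}c=0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T.main}
A Fredholm thin compactification has exactly one relative fundamental class $\mu$. For every ball $B$ and every $b\in H^d(\oM_B;G)$, it satisfies
\begin{equation}\label{formula}
\langle\mu(p),b\rangle=\langle[\oM_q],b\rangle\qquad\text{for all }p\in B,\ q\in B\cap\cP^* .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Definition on fibers.} Let $p\in\cP$ and $a\in H^d(\oM_p;G)$. By continuity, $a$ extends to a class $b$ over some ball $B\ni p$. Put $I(a)=\langle[\oM_q],b\rangle$ with $q\in B\cap\cP^*$. By Lemma~\ref{L.const} the choice of $q$ does not matter. Neither does the choice of $b$, because two extensions agree over a neighborhood of $p$, and $q$ can be taken there. Clearly $I$ is additive and natural in $G$. Lemma~\ref{L.yoneda} turns it into a class $\mu(p)\in\cH_d(\oM_p)$, and \eqref{formula} holds by construction. When $p\in\cP^*$ we may take $q=p$, which gives A2.

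\smallskip
\emph{Naturality.} Given $\phi:K\to\cP$ and $k\in K$, let $\iota_k:\oM_{\phi(k)}\to\oM_\phi$ be the inclusion of the fiber over $k$. We claim that
\begin{equation}\label{push}
\mu(\phi):=(\iota_k)_*\,\mu(\phi(k))
\end{equation}
does not depend on $k$. Fix $a\in H^d(\oM_\phi;G)$ and $k_0\in K$, and extend $\iota_{k_0}^*a$ to a class $b$ over a ball $B\ni\phi(k_0)$. The classes $a$ and $\widehat\phi^{\,*}b$ agree on the fiber of $\oM_\phi\to K$ over $k_0$. By continuity they agree over a neighborhood of $k_0$. For $k$ in that neighborhood,
\[
\langle(\iota_k)_*\mu(\phi(k)),a\rangle=\langle\mu(\phi(k)),b\rangle ,
\]
and the right side is independent of $k$ by \eqref{formula}. So the left side is a locally constant function on $K$, hence constant. The claim follows from Lemma~\ref{L.yoneda}. Axiom A1 follows by computing \eqref{push} at a point $k'\in K'$ and at $\psi(k')\in K$.

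\smallskip
\emph{Uniqueness.} Let $\nu$ be any RFC, and take $B,b,p,q$ as in \eqref{formula}. Apply A1 to the inclusions of $p$ and $q$ in the segment joining them, and then apply A2:
\[
\langle\nu(p),b\rangle=\langle\nu(q),b\rangle=\langle[\oM_q],b\rangle=\langle\mu(p),b\rangle .
\]
Every class on $\oM_p$ extends to such a $b$, so $\nu(p)=\mu(p)$ by Lemma~\ref{L.yoneda}. Finally, A1 forces $\nu(\phi)$ to be given by \eqref{push}.
\end{proof}

\begin{rem}
The uniqueness argument needs A2 only on a dense subset of $\cP^*$.

In \cite{IP2}, RFCs are defined for ``relatively thin families''. In addition to having thin fibers over $\cP^*$, these must have thin cobordisms over a $C^0$-dense set of paths between any two points of $\cP^*$. That condition plays no role in A1 and A2, and we did not use it. It can be recovered from the proof of Lemma~\ref{L.const}. Cut a path into pieces lying in small balls, move the division points into $\cP^*$, and join consecutive ones by two segments through a generic point. The cobordisms over the segments glue, and the singular set is a finite union of compact sets of dimension at most $d-1$.
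\end{rem}

\section{Comparison with Pardon's virtual fundamental class}

Let $X$ be a compact space with an oriented implicit atlas of dimension $d$ \cite[\S3]{Pa}. The atlas consists of thickenings $X_I$ of $X=X_\emptyset$, related by footprint maps, and it singles out an open $d$-manifold $X^{reg}\subseteq X$. Pardon defines a functional $[X]^\vir$ on $H^d(X;\Q)$. We use only two of its formal properties \cite[\S5.2]{Pa}.
\begin{enumerate}
\item[{\bf V1.}] If $X=X^{reg}$, then $[X]^\vir=\int_X$.
\item[{\bf V2.}] Let $Y$ have an oriented $(d+1)$-dimensional implicit atlas with boundary, and let $\partial Y=Z_1\sqcup\dots\sqcup Z_r$ with the induced oriented atlases. Then $\sum_i\langle[Z_i]^\vir,a\rangle=0$ for all $a\in H^d(Y;\Q)$.
\end{enumerate}
Property V2 combines his boundary formula with additivity under disjoint union. The statement of the next lemma is due to Pardon; it is the oriented case of \cite[Lemma~7.1]{IP2}.

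\begin{lemma}\label{L.reg}
If $M$ is an open subset of $X^{reg}$, with the induced orientation, then $\langle[X]^\vir,jc\rangle=\int_Mc$ for all $c\in H^d_c(M;\Q)$.
\end{lemma}

\begin{proof}
By linearity we may assume that $c$ is Poincar\'e dual to a point $x\in M$. Let $D\subset M\times(0,1)$ be a small closed disk, round in product coordinates, with center $(x,\frac12)$ and boundary sphere $\Sigma$. Put
\[
Y=(X\times[0,1])\setminus\operatorname{int}D,\qquad W=(M\times[0,1])\setminus\operatorname{int}D .
\]
Start with the product atlas on $X\times[0,1]$. Replace the thickening indexed by $\emptyset$ with $Y$, adding $\Sigma$ to its boundary. From every other thickening $X_I\times[0,1]$, delete the closed invariant set that the footprint map sends into $D$. Restrict the remaining data. The deleted sets correspond to each other under the footprint maps, so the compatibility axioms persist. The transversality and covering axioms are unaffected away from $D$. They hold along $\Sigma$ because there $Y$ is regular, is a manifold with boundary, and meets no other footprint.

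Thus $Y$ has an oriented implicit atlas with boundary. Its boundary consists of $X\times\{0\}$ and $X\times\{1\}$, with the original atlas and opposite orientations, and of $\Sigma=\Sigma^{reg}$. Orient $Y$ so that $X\times\{0\}$ appears with the sign $-$.

The vertical arc from $(x,0)$ to $\Sigma$ defines a class in $H_1(W,\partial W;\Q)$. With the appropriate sign, its dual $\tilde c\in H^d_c(W;\Q)$ restricts to $c$ on $M\times\{0\}$ and to $0$ on $M\times\{1\}$. Apply V2 to $j\tilde c$, then V1, then \eqref{stokes} on $W$:
\[
\langle[X]^\vir,jc\rangle=\langle[\Sigma]^\vir,\tilde c\rangle=\int_\Sigma\tilde c=\int_Mc .\qedhere
\]
\end{proof}

\begin{theorem}\label{T.vfc}
Let $\mu$ be the RFC of a Fredholm thin compactification. Suppose that
\begin{enumerate}[\rm(i)]
\item each fiber $\oM_p$ has an oriented $d$-dimensional implicit atlas;
\item for each path $\gamma$ in $\cP$, the space $\oM_\gamma$ has an oriented implicit atlas with boundary that makes it a cobordism between the given atlases over the endpoints;
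\item $\M_q\subseteq(\oM_q)^{reg}$ as oriented manifolds for each $q\in\cP^*$.
\end{enumerate}
Then $\mu(p)$ and $[\oM_p]^\vir$ define the same functional on $H^d(\oM_p;\Q)$ for every $p\in\cP$.
\end{theorem}

\begin{proof}
Extend a given class on $\oM_p$ to a class $b$ over a ball $B\ni p$, and choose $q\in B\cap\cP^*$. On $\oM_q$ we can write $b=jc$. Use V2 over the segment from $p$ to $q$, then Lemma~\ref{L.reg}, then \eqref{fc} with A2, and finally A1 over the same segment:
\[
\langle[\oM_p]^\vir,b\rangle=\langle[\oM_q]^\vir,b\rangle=\int_{\M_q}c=\langle\mu(q),b\rangle=\langle\mu(p),b\rangle .\qedhere
\]
\end{proof}

Over a general $\phi:K\to\cP$, both classes are pushed forward from a single fiber, so they agree there too. The proof also applies word for word to the RFC of any relatively thin compactification of a Fredholm family, which is the generality of \cite[Theorem~8.3]{IP2}. The two facts it uses about $\oM_q$ are then supplied by Lemma~\ref{L.steenrod}(b).

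\appendix
\section{Comparison with Steenrod homology}

Let $M$, $\ov M$ and $S$ be as in \S1.2, without assuming \eqref{thin}. Ionel and Parker call $\ov M$ \emph{thin} if the integral Steenrod homology $\sH_k(S)$ vanishes for $k\ge d-1$. Their fundamental class is the image in $\cH_d(\ov M)$ of the Steenrod class whose restriction to $M$ is $[M]$.

For locally compact $X$ there is a natural exact sequence \cite[Cor.~4.18]{Ma}
\begin{equation}\label{UCT}
0\to\Ext(H^{k+1}_c(X;\Z),\Z)\to\sH_k(X)\to\Hom(H^k_c(X;\Z),\Z)\to0 .
\end{equation}
Under the resulting pairing, restriction to an open set is adjoint to $j$, and $[M]$ acts as $\int_M$. For compact $X$, the map to \Cech\ homology preserves the pairing.

\begin{lemma}\label{L.steenrod}
{\rm(a)} Condition \eqref{thin} implies that $\ov M$ is thin.

{\rm(b)} If $\ov M$ is thin, the Ionel--Parker class satisfies \eqref{fc}, and $j$ is onto for $G=\Q$.

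\noindent In particular, under \eqref{thin} their class equals ours.
\end{lemma}

\begin{proof}
Part (a) is \eqref{UCT} for $X=S$. In (b), formula \eqref{fc} for $G=\Z$ is the adjointness just recalled. It follows for all $G$ because both sides are natural in $G$, and $H^d_c(M;G)=H^d_c(M;\Z)\otimes G$ by duality.

For the surjectivity, put $A=H^d(S;\Z)$. By \eqref{UCT} with $k=d$ and $k=d-1$, both $\Hom(A,\Z)$ and $\Ext(A,\Z)$ vanish. This forces $A$ to be finitely generated \cite[Prop.~3F.12]{Ha}, and hence zero. So $H^d(S;\Q)=A\otimes\Q=0$, and \eqref{LES} applies.
\end{proof}

\section{A dimension estimate}

We use four classical theorems on separable metric spaces \cite[Theorems III\,1, III\,2, V\,1, VII\,2]{HW}. Dimension does not increase on passing to a subspace. A countable union of closed sets of dimension $\le e$ has dimension $\le e$. A compact space of dimension $\le e$ has arbitrarily fine finite open covers whose nerves have dimension $\le e$. Dimension is at most Hausdorff dimension. The argument below is that of \cite[Appendix~B]{IP2}.

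\begin{lemma}\label{L.dim}
Let $S$ be a compact subset of a metric space $Z$. Suppose that $S$ is covered by the images of countably many maps $g_n:N_n\to Z$, each locally injective or locally Lipschitz, where $N_n$ is a second countable $C^1$ manifold of dimension $\le e$, possibly with boundary. Then $\dim S\le e$, and $H^k(S;G)=0$ for all $k>e$.
\end{lemma}

\begin{proof}
Cover each $N_n$ by countably many closed coordinate cubes on which $g_n$ is injective or Lipschitz. The image of such a cube is compact. It is either homeomorphic to the cube or of Hausdorff dimension $\le e$, so it has dimension $\le e$. The same bound then holds for the union of these images and for its subspace $S$. Hence $H^k(S;G)$ is a direct limit of cohomology groups of complexes of dimension $\le e$.
\end{proof}

\end{document}
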